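\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{exam}[theo]{Example}
\numberwithin{equation}{section}
\def\R{\mathcal R}
\def\fa{\mathfrak a}
\def\fp{\mathfrak p}
\def\fs{\mathfrak s}
\def\fn{\mathfrak n}
\def\lam{\lambda}
\def\eps{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\def\Re{\operatorname{Re}}

\begin{document}
\title[Totally geodesic Radon transform]{Radon transform over arbitrary totally geodesic submanifolds of symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X=G/K$ be a Riemannian symmetric space of non-compact type and of any rank, and let $Y$ be any complete totally geodesic submanifold. The Radon transform $\R$ integrates functions over the translates $gY$. We prove that $\R$ is injective if and only if some normal vector of $Y$ spans a plane of negative curvature with every non-zero tangent vector at the same point. In that case we give an inversion formula, a Plancherel formula and an exact support theorem. In all cases we determine the kernel. The same condition decides local injectivity on the compact dual. For Grassmannians and matrix balls it is the rank condition $k+k'\le n$ in the work of Grinberg--Rubin and Zhang.
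\end{abstract}

\maketitle

\section{Introduction}

Integration over totally geodesic submanifolds is a classical subject on symmetric spaces of rank one; see \cite{H1}, \cite{H2}, \cite{BC}. In higher rank it has been treated one family at a time. On Grassmannians, the transform from $k$-planes to $k'$-planes in $\mathbb K^n$, $k<k'$, is injective exactly when $k+k'\le n$ \cite{Gr}. It was inverted by G\aa rding--Gindikin integrals by Grinberg and Rubin \cite{GR} for $\mathbb K=\mathbb R$, and by Zhang \cite{Z1} for $\mathbb K=\mathbb R,\mathbb C,\mathbb H$. Zhang's paper ends by asking for inversion on the non-compact matrix domains and for a Plancherel formula. He later found a differential operator inverting $\R^t\R$ from the right on these domains, for $2k\le k'\le n-k$ and under a parity condition in the real case \cite{Z2}. Ishikawa \cite{Is} proved injectivity, support and projection slice theorems for families parametrized by semisimple symmetric spaces. Helgason \cite{H3} and Rouvi\`ere \cite{Ro} inverted the X-ray transform in higher rank. In these works either the family of submanifolds is a symmetric space or its members are geodesics. Here we treat every totally geodesic submanifold of every symmetric space of non-compact type, and we use no classification.

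Let $X=G/K$ be such a space, with base point $o$. Let $Y\ne X$ be a complete connected totally geodesic submanifold through $o$, with tangent space $\fs$ and normal space $\fs^\perp$ at $o$. Let $\Xi=\{gY;\ g\in G\}$. The Radon transform and its dual are
\begin{equation}\label{def}
(\R f)(\eta)=\int_\eta f(x)\,d_\eta x,\qquad (\R^t\phi)(go)=\int_K\phi(gkY)\,dk,
\end{equation}
where $d_\eta x$ is the Riemannian measure on $\eta\in\Xi$. The decisive condition is the following.

\begin{itemize}
\item[(N)] There is $v\in\fs^\perp$ such that $[v,s]\ne0$ for all $0\neq s\in\fs$. Equivalently, all the planes $v\wedge s$ have negative sectional curvature.
\end{itemize}

The main result is Theorem \ref{main}. It says that (N) is equivalent to the injectivity of $\R$, and also to the existence of an equivariant embedding of $L^2(X)$ in $L^2(\Xi)$. Under (N) we have
$$
f=(bm)(D)^{-1}\,b(D)\,\R^t\R f,\qquad \int_X|f|^2=\int_\Xi|\Lambda\R f|^2 .
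$$
Here $m(\lam)$ is a canonical regularization of the period $\int_Y\varphi_\lam$ of the spherical function, which often diverges. The invariant differential operator $b(D)$ has as symbol a product of affine functions, and $\Lambda$ is an invariant operator on $\Xi$ with symbol $m^{-1/2}$.

Theorem \ref{kernel} gives the kernel for every $Y$. A rapidly decreasing function has $\R f=0$ if and only if it integrates to zero over all horospheres tangent to members of $\Xi$. Theorem \ref{support} is the support theorem under (N): if $\R f(\eta)=0$ for all $\eta$ missing a ball, then $f$ vanishes on all these $\eta$. In higher rank such $\eta$ need not cover the exterior of the ball, and we find the exact set which carries $f$. Theorem \ref{compact} treats functions of small support on the compact dual.

The proofs rest on Propositions \ref{period} and \ref{ann}. The first constructs $m$ by integrating by parts against the differential equations behind Harish-Chandra's theory of the constant term (compare \cite{BS}). Removing a divergence by an invariant operator is an idea familiar from Kudla and Rallis \cite{KR}. The second finds all invariant operators which $\R$ annihilates. For this we attach to each normal vector an eigenfunction which is invariant under the stabilizer of $Y$. Similar integrals are used for ordered symmetric spaces in \cite{FHO}; ours converge by the convexity of Busemann functions. Proposition \ref{ann} is a Riemannian counterpart of Knop's description of the action of the center of the enveloping algebra on a complex $G$-variety \cite{Kn}. Harris and Oshima \cite{HO} have related the moment map of a homogeneous space to the asymptotic support of its Plancherel measure.

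\section{Spherical functions and Busemann functions}

We collect here the standard facts that will be used. See \cite{H1}, \cite{H2} for the analysis and \cite{Eb} for the geometry.

The group $G$ is connected and semisimple with finite center. Let $\mathfrak g=\mathfrak k+\fp$ be the Cartan decomposition, and write $kv=\operatorname{Ad}(k)v$ and $|x|=d(o,x)$. Fix a maximal abelian $\fa\subset\fp$, identified with its dual by the metric, and a closed Weyl chamber $\fa^+$. The symbols $W,\rho,M,N,\bar N$ have their usual meaning. For $v\in\fp$ let $v^+$ be the point of $Kv\cap\fa^+$. Define $A(x)\in\fa$ by $x\in Ne^{A(x)}o$, and put
$$
e_{\lam,k}(x)=e^{\la\lam+\rho,A(k^{-1}x)\ra},\qquad \varphi_\lam=\int_Ke_{\lam,k}\,dk,\qquad\lam\in\fa_{\mathbb C}.
$$
The invariant differential operators on $X$ are the operators $p(D)$, where $p$ is a $W$-invariant polynomial and $p(D)e_{\lam,k}=p(\lam)e_{\lam,k}$. The transpose of $p(D)$ is $\check p(D)$, with $\check p(\lam)=p(-\lam)$. These operators commute with the algebra $\mathcal U$ generated by the Killing fields $ZF(x)=\frac d{d\tau}F(e^{\tau Z}x)|_{\tau=0}$, $Z\in\mathfrak g$. Differentiating $\varphi_\lam(g^{-1}x)=\int_Ke_{\lam,k}(x)e_{-\lam,k}(go)\,dk$ in $g$ gives
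\begin{equation}\label{est}
|U\varphi_\lam(x)|\le C_U(1+|\lam|)^{\deg U}e^{|\Re\lam||x|},\qquad U\in\mathcal U .
\end{equation}

Let $\mathcal S$ be the space of continuous functions on $X$ which are $O(e^{-c|x|})$ for every $c$. For $f\in\mathcal S$ the Fourier transform $\hat f(\lam,k)=\int_Xfe_{-\lam,k}$ is entire in $\lam$, and so is
\begin{equation}\label{proj}
P_\lam f(go):=\int_Xf(gx)\varphi_{-\lam}(x)\,dx=\int_K\hat f(\lam,k)e_{\lam,k}(go)\,dk .
\end{equation}
If $f$ is radial (that is, $K$-invariant), then $\hat f(\lam)=P_\lam f(o)$ does not depend on $k$. Let $\mu$ be the Plancherel measure on $i\fa$. For $f\in C_c^\infty(X)$,
\begin{equation}\label{inv}
f_g(x):=\int_Kf(gkx)\,dk=\int_{i\fa}P_\lam f(go)\,\varphi_\lam(x)\,d\mu(\lam),
\end{equation}
and $\|f\|^2=\iint|\hat f|^2dk\,d\mu$. For a $W$-invariant measurable function $q$ on $i\fa$ we write $q(D)$ for the multiplier $\hat f\mapsto q\hat f$. If $q$ has polynomial growth, it acts on the scale of $L^2$-Sobolev spaces, in each of which $C_c^\infty(X)$ is dense.

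For a unit vector $v=kv^+\in\fp$ put
$$
\beta_v(x)=\la v^+,A(k^{-1}x)\ra=\lim_{\tau\to\infty}\big(\tau-d(x,e^{\tau v}o)\big).
$$
This is the negative of the Busemann function. By a horosphere we mean a level hypersurface of some $\beta_v$. The function $\beta_v$ is concave along geodesics, and its gradient has length one. At $o$ its gradient is $v$, and its Hessian is $-((\operatorname{ad}v)^2)^{1/2}$. The function $e^{z\beta_v}$ is a joint eigenfunction with parameter $zv^+-\rho$. For $g\in G$,
\begin{equation}\label{cocycle}
\beta_v(gx)=\beta_v(go)+\beta_{v(g)}(x),
\end{equation}
where $v(g)\in Kv$ depends continuously on $g$, and $v(k)=k^{-1}v$ for $k\in K$.

The stabilizer of $Y$ is $H=\exp(\fs)K_H$, where $K_H$ is the normalizer of $\fs$ in $K$. For $v\in\fs^\perp$ let $\fs_v=\{s\in\fs;\ [s,v]=0\}$. The centralizer of $v$ in $H$ is $H_v=\exp(\fs_v)(K_H\cap H_v)$. Both groups are unimodular, since $\operatorname{ad}s$ interchanges the two Cartan components of their Lie algebras. The map $(s,w)\mapsto e^se^wo$ is an analytic diffeomorphism $\fs\times\fs^\perp\to X$ \cite{Mo}. Thus smooth $H$-invariant functions $u$ on $X$ correspond to smooth $K_H$-invariant functions $\tilde u(w)=u(e^wo)$ on $\fs^\perp$.

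We normalize the Haar measures of $G$ and $H$ so that they project to the Riemannian measures of $X$ and $Y$, and give $\Xi=G/H$ the quotient measure. Then
\begin{equation}\label{dual}
\int_\Xi(\R f)\,\phi=\int_Gf(go)\phi(gY)\,dg=\int_Xf\,\R^t\phi .
\end{equation}
In particular $\R:L^1(X)\to L^1(\Xi)$ is bounded. Also, $\R f$ is bounded and continuous for $f\in\mathcal S$, and has compact support if $f$ has.

The normal directions of $Y$ are recorded by the closed semialgebraic cone
$$
C_Y=\{v^+;\ v\in\fs^\perp\}\subset\fa^+ .
$$
If $w_0\in W$ is the longest element, then $-w_0v^+=(-v)^+$ and $-w_0\rho=\rho$. Hence the sets $WC_Y$ and $W(C_Y-\rho)$ are stable under $\lam\mapsto-\lam$.

\begin{lemm}\label{cone}
If (N) holds, the interior of $C_Y$ is dense in $C_Y$. If (N) fails, some non-zero $W$-invariant polynomial vanishes on $C_Y-\rho$.
\end{lemm}

\begin{proof}
The differential of $K\times\fs^\perp\to\fp$, $(k,v)\mapsto kv$, at $(e,v)$ has image $\fs^\perp+[\mathfrak k,v]$. The orthogonal complement of this image is $\fs_v$. Under (N) the vectors with $\fs_v=0$ form a non-empty Zariski open subset of $\fs^\perp$. Each is an interior point of $K\fs^\perp$, so $C_Y$ contains a neighborhood of $v^+$ in $\fa^+$. If (N) fails, $K\fs^\perp$ has measure zero by Sard's theorem. The semialgebraic set $C_Y-\rho$ then has no interior and lies in the zero set of a non-zero polynomial. Take the product of its $W$-translates.
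\end{proof}

\section{Regularized periods and the dual transform}

The aim of this section is to find the spectral symbol of $\R^t\R$, although this operator need not map $C_c^\infty(X)$ into $L^2(X)$.

\begin{lemm}\label{ode}
Let $0\ne T\in\fa^+$, and define invariant polynomials $p_j$ by
$$
\prod_{w\in W}\big(z-\la w\lam-\rho,T\ra\big)=\sum_jp_j(\lam)z^j .
$$
There are finitely many $U_i\in\mathcal U$ and sums $\nu_i$ of positive roots, with $\la\nu_i,T\ra>0$, such that
\begin{equation}\label{ode-eq}
\sum_j\big(T^jp_j(D)F\big)(e^to)=\sum_ie^{-\la\nu_i,t\ra}(U_iF)(e^to)
\end{equation}
for all $F\in C^\infty(X)$ and $t\in\fa$.
\end{lemm}

\begin{proof}
Identify $X$ with the group $\bar N\exp\fa$. The $p_j(D)$ become left-invariant operators, that is, elements of the enveloping algebra $U(\bar\fn+\fa)$. Let $\tilde T$ be the left-invariant vector field given by $T$, and put $Q=\sum\tilde T^jp_j(D)$. The left side of \eqref{ode-eq} is $QF(e^to)$.

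Let $L$ be the centralizer of $T$ in $G$. Let $\bar N_T$ be the subgroup corresponding to the roots which are negative on $T$. It is normalized by $L$, and $\bar N_T\backslash X=L/(L\cap K)$. Since $T$ is centralized by $L$, the operator $Q$ induces an $L$-invariant differential operator $Q_L$ on this symmetric space. The function $\bar ne^to\mapsto e^{\la\lam-\rho,t\ra}$ has eigenvalue $p_j(\lam)$ under $p_j(D)$ and $\la\lam-\rho,T\ra$ under $\tilde T$. So $Q_L$ annihilates it for every $\lam$. The Harish-Chandra homomorphism of $L/(L\cap K)$ is injective, and therefore $Q_L=0$.

This means that $Q\in\bar\fn_TU(\bar\fn+\fa)$. Hence $Q$ is a linear combination of monomials $\tilde Z_1\cdots\tilde Z_l$ in weight vectors, each of total weight $-\nu$, where $\nu$ is a sum of positive roots and $\la\nu,T\ra>0$. Applied to $F$ at $e^to$, such a monomial gives
$$
\partial_{\tau_1}\!\cdots\partial_{\tau_l}F(e^te^{\tau_1Z_1}\cdots e^{\tau_lZ_l}o)
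=e^{-\la\nu,t\ra}\partial_{\tau_1}\!\cdots\partial_{\tau_l}F(e^{\tau_1Z_1}\cdots e^{\tau_lZ_l}e^to)
$$
at $\tau=0$, which has the required form.
\end{proof}

By a \emph{cone functional} we mean a functional on $C_c^\infty(X)$ of the form
\begin{equation}\label{conef}
I(F)=\int_{[0,\infty)^l}e^{\la\kappa,t\ra}\big(Up(D)F\big)(e^to)\,d\tau,\qquad t=\sum_{i=1}^l\tau_iT_i .
\end{equation}
Here $l\ge0$, the $T_i\in\fa^+$ are unit vectors, $\kappa\in\fa$ and $U\in\mathcal U$. We call $I$ \emph{$c$-convergent} if $\la\kappa,T_i\ra<-c$ for all $i$. We call a polynomial \emph{admissible} if it is a non-zero $W$-invariant product of real affine functions.

\begin{lemm}\label{parts}
Let $c>0$. For every cone functional $I$ there is an admissible $b$ such that $I\circ b(D)$ is a finite sum of $c$-convergent cone functionals.
\end{lemm}

\begin{proof}
If the assertion holds for finitely many functionals, it holds for their sum, with the product of the polynomials $b$.

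We use induction on $l$; for $l=0$ there is nothing to prove. Given $T_1,\dots,T_l$, let $\delta$ be the least positive value of a root on one of the $T_i$. Let $n_i\ge0$ be the least integer with $\la\kappa,T_i\ra-n_i\delta<-c$. We use a second induction on $\sum n_i$. If this sum is zero, take $b=1$.

Otherwise choose $T=T_i$ with $n_i>0$. Apply \eqref{ode-eq} to $Up(D)F$, multiply by $e^{\la\kappa,t\ra}$ and integrate. On the left we integrate by parts in $\tau_i$, which replaces $T$ by $-\la\kappa,T\ra$. The left side becomes $I(b_1(D)F)$ plus boundary terms, where
\begin{equation}\label{b1}
b_1(\lam)=\prod_{w\in W}\la\rho-\kappa-w\lam,T\ra
\end{equation}
is admissible. The boundary terms are cone functionals with $l-1$ in place of $l$. The right side is a sum of cone functionals with the same $T_1,\dots,T_l$ and with exponents $\kappa-\nu$. For these $n_i$ has decreased and no other $n_j$ has increased. The induction hypotheses thus apply to all terms of $I\circ b_1(D)$.
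\end{proof}

\begin{prop}\label{period}
There is a unique $W$-invariant meromorphic function $m$ on $\fa_{\mathbb C}$ with the following property. For each $c>0$ there is an even admissible $b$ such that $q=bm$ is holomorphic and of polynomial growth for $|\Re\lam|<c$, and
\begin{equation}\label{symbol}
b(D)\R^t\R f=\R^t\R\,b(D)f=q(D)f,\qquad f\in C_c^\infty(X).
\end{equation}
Moreover $m\ge0$ almost everywhere on $i\fa$, and
\begin{equation}\label{norm}
\|\R\,b(D)f\|^2_{L^2(\Xi)}=\int_{i\fa}\int_Km\,b^2\,|\hat f|^2\,dk\,d\mu .
\end{equation}
If $\int_Y\varphi_0<\infty$, then $m(\lam)=\int_Y\varphi_\lam$ on $i\fa$, and \eqref{symbol} and \eqref{norm} also hold with $b=1$.
\end{prop}

\begin{proof}
After a rotation we may assume that $\fa$ contains a maximal abelian subspace of $\fs$. For radial $F$, polar coordinates on $Y$ express $\int_YF$ as the integral of $F(e^to)$ over a Weyl chamber of $Y$. The density is a product of integer powers of hyperbolic sines, hence a finite sum of real exponentials. Cut the chamber into simplicial cones, each lying in one Weyl chamber of $X$, and move these into $\fa^+$ by $W$. This writes $\int_YF$ as a finite sum of cone functionals. By Lemma \ref{parts},
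$$
\int_Yb(D)F=S(F)\qquad\text{for radial }F\in C_c^\infty(X),
$$
where $b$ is admissible and $S$ is a finite sum of $c$-convergent cone functionals. Replacing $b$ by $b\check b$, we may take $b$ even, and thus real on $i\fa$.

By \eqref{est}, the integrals defining $q(\lam):=S(\varphi_\lam)$ converge for $|\Re\lam|<c$. The function $q$ is $W$-invariant, holomorphic and of polynomial growth there. By \eqref{inv} and Fubini's theorem,
$$
\R^t\R\,b(D)f(go)=\int_Yb(D)f_g=S(f_g)=\int_{i\fa}q(\lam)P_\lam f(go)\,d\mu(\lam).
$$
This is the second equality in \eqref{symbol}. The first holds because $\R^t\R$ is the integral over $y\in Y$ of the mean value operators $f\mapsto(go\mapsto f_g(y))$. These commute with $b(D)$, and locally only a compact set of $y$ contributes.

For two pairs $(b,q)$ and $(b',q')$, formula \eqref{symbol} gives $b'q=bq'$. So $m=q/b$ is independent of all choices, and it extends to $\fa_{\mathbb C}$ on letting $c\to\infty$. Formula \eqref{norm} follows from \eqref{dual} and \eqref{symbol}. The transforms of radial test functions are dense in the $W$-invariant Schwartz functions on $i\fa$, so \eqref{norm} forces $m\ge0$. Finally, if $\int_Y\varphi_0<\infty$, we may integrate \eqref{inv} over $Y$ directly, because $|\varphi_\lam|\le\varphi_0$ on $i\fa$.
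\end{proof}

The construction is finite: $b$ is a product of polynomials \eqref{b1} and their reflections, and $q$ is a sum of absolutely convergent integrals of derivatives of $\varphi_\lam$. It does not tell us whether $m$ vanishes identically. That will be decided by the next section.

\section{Invariant eigenfunctions and the kernel}

We now construct $H$-invariant eigenfunctions, which play the part of the plane waves in the Euclidean projection slice theorem.

\begin{lemm}\label{eigen}
Let $v\in\fs^\perp$ be a unit vector. There is $t_0>0$ such that for $\Re z\ge t_0$ the integral
$$
u_z(x)=\int_{H_v\backslash H}e^{z\beta_v(hx)}\,dh
$$
defines an $H$-invariant joint eigenfunction with parameter $zv^+-\rho$. Put $\gamma(z)=u_z(o)$.
\begin{itemize}
\item[(i)] $\gamma$ is bounded and holomorphic for $\Re z>t_0$. For real $t$ we have $\gamma(t)>0$, and $t^{-1}\log\gamma(t)\to0$ as $t\to\infty$.
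\item[(ii)] $|u_z(x)|\le\gamma(t_0)\,e^{\Re z\,d(x,Y)}$.
\item[(iii)] Let $Q$ be a $K_H$-invariant polynomial on $\fs^\perp$ of degree $d$, with leading homogeneous part $Q_d$. Then
$$
\lim_{t\to\infty}t^{-d}\gamma(t)^{-1}Q(\partial)\tilde u_t(0)=Q_d(v).
$$
\end{itemize}
\end{lemm}

\begin{proof}
The group $H_v$ fixes the endpoint of the ray $e^{\tau v}o$, so it changes $\beta_v$ by an additive character. This character vanishes on $K_H\cap H_v$. On $e^s$, $s\in\fs_v$, it equals $\la v,s\ra=0$. Thus $\beta_v$ is $H_v$-invariant, and the integrand is well defined.

Let $Y_v=H_vo=\exp(\fs_v)o$, a totally geodesic submanifold of $Y$. A point $y\in Y$ at distance $\delta>0$ from $Y_v$ can be moved by $H_v$ to $e^{\delta s}o$, where $s\in\fs$ is a unit vector orthogonal to $\fs_v$. The concave function $\tau\mapsto\beta_v(e^{\tau s}o)$ vanishes at $0$ together with its derivative. Its second derivative at $0$ is negative, since $[v,s]\neq0$. Hence $\beta_v(y)<0$. By concavity and by compactness of the set of such $s$, there is $c>0$ with
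$$
\beta_v(y)\le-c\,\delta\qquad\text{for }\delta\ge1 .
$$
The subset of $H_v\backslash H$ where $d(ho,Y_v)\le R$ is the image of $B_R=\{h\in H;\ |ho|\le R\}$. It is compact, and its measure is at most a constant times the volume of $B_{R+1}$, which grows at most exponentially. So $\gamma(t_0)<\infty$ for large $t_0$. By \eqref{cocycle},
\begin{equation}\label{u}
u_z(x)=\int_{H_v\backslash H}e^{z\beta_{v(h)}(x)}\,e^{z\beta_v(ho)}\,dh .
\end{equation}
As $v(h)$ stays in the compact set $Kv$, we may differentiate under the integral sign. This proves the first assertion.

The function $\beta_v(ho)$ on $H_v\backslash H$ is proper. Its maximum is $0$, attained exactly on the image of $K_H$. This gives (i). It also shows that the probability measures $\gamma(t)^{-1}e^{t\beta_v(ho)}dh$ concentrate on that image as $t\to\infty$. Uniformly in $v'\in Kv$,
$$
Q(\partial_w)e^{t\beta_{v'}(e^wo)}\big|_{w=0}=t^dQ_d(\operatorname{pr}v')+O(t^{d-1}),
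$$
where $\operatorname{pr}$ is the projection to $\fs^\perp$. For $k\in K_H$ we have $Q_d(\operatorname{pr}v(k))=Q_d(v)$, and (iii) follows. For (ii) we may assume by invariance that $d(x,Y)=|x|$, and then use $\beta_{v(h)}(x)\le|x|$ in \eqref{u}.
\end{proof}

The function $g\mapsto u_z(g^{-1}o)$ is right $H$-invariant, and we denote the resulting function on $\Xi$ by $u_z(\eta)$. Put $\lam=zv^+-\rho$. The $K$-average of $u_z$ is $\gamma(z)\varphi_\lam$, and $\varphi_\lam(g^{-1}o)=\varphi_{-\lam}(go)$. So \eqref{dual} gives the \emph{slice formula}
\begin{equation}\label{slice}
\int_\Xi(\R f)(\eta)\,u_z(\eta)\,d\eta=\gamma(z)\,P_{zv^+-\rho}f(o),\qquad f\in\mathcal S .
\end{equation}

\begin{prop}\label{ann}
For a $W$-invariant polynomial $p$ the following are equivalent.
\begin{itemize}
\item[(i)] $\R\,p(D)=0$ on $C_c^\infty(X)$.
\item[(ii)] $p$ vanishes on $C_Y-\rho$.
\item[(iii)] $p(D)u=0$ for all smooth $H$-invariant functions $u$ on $X$.
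\end{itemize}
\end{prop}

\begin{proof}
Assume (i) and apply \eqref{slice} to $p(D)f$, for arbitrary $f\in C_c^\infty(X)$. We get $p(tv^+-\rho)=0$ for large $t$, and hence for all $t$. This is (ii).

Assume (ii). Let $\ell(u)$ be any derivative of $p(D)u$ at $o$. On $H$-invariant functions, $\ell(u)$ depends on a finite jet of $\tilde u$ at $0$. Therefore $\ell(u)=Q(\partial)\tilde u(0)$ for a $K_H$-invariant polynomial $Q$. By (ii), $\ell(u_t)=0$ for every unit vector $v\in\fs^\perp$ and all large $t$. By Lemma \ref{eigen} (iii), the leading part of $Q$ vanishes at every such $v$, so $Q=0$. Thus $p(D)u$ vanishes to infinite order at $o$ for every $H$-invariant $u$. If $\tilde u$ is a polynomial, then $u$ is analytic and $p(D)u=0$. Invariant polynomials are dense in $C^\infty(\fs^\perp)^{K_H}$, and (iii) follows.

Finally, (iii) applied to $u(x)=\int_Hf(ghx)\,dh$ at $x=o$ gives (i).
\end{proof}

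The horospheres tangent to some member of $\Xi$ are the level sets of the functions $\beta_v$ with $v^+\in C_Y$.

\begin{theo}\label{kernel}
Let $Y$ be arbitrary and $f\in\mathcal S$. The following are equivalent.
\begin{itemize}
\item[(i)] $\R f=0$.
\item[(ii)] $P_\lam f=0$ for all $\lam\in C_Y-\rho$.
\item[(iii)] $f$ has integral zero over every horosphere tangent to a member of $\Xi$.
\end{itemize}
\end{theo}

\begin{proof}
(i)$\Rightarrow$(ii). Apply \eqref{slice} to the translates of $f$, and continue analytically in $z$.

(ii)$\Rightarrow$(i). Let $Z\subset\fa_{\mathbb C}$ be the Zariski closure of $C_Y-\rho$. An entire function which vanishes on $C_Y-\rho$ vanishes on $Z$. Indeed, a semialgebraic set is a finite union of connected analytic semialgebraic manifolds. The Zariski closure of each is irreducible of the same dimension, and its regular locus is connected and contains an open piece of the manifold as a maximal totally real submanifold.

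Suppose first that $f$ is radial. Then $\hat f=0$ on $WZ$. The commutative Banach $*$-algebra $L^1(K\backslash G/K)$ acts on $L^2(\Xi)^K$, and its characters are evaluations of the spherical transform. Fix a radial $\chi\in C_c^\infty(X)$. The spectral theorem for the vector $\R\chi$ gives a finite measure $\sigma$ on $\fa_{\mathbb C}/W$ with
$$
\|\R(F*\chi)\|^2=\int|\hat F|^2d\sigma\qquad\text{for radial }F\in L^1(X).
$$
Take $F=p(D)F_1$, with $p$ as in Proposition \ref{ann} and $F_1$ any radial test function. Then $F*\chi=p(D)(F_1*\chi)$, so the left side is zero. It follows that $\sigma$ is carried by the common zero set of these $p$, which is $WZ/W$. Hence $\R(f*\chi)=0$. Letting $\chi$ run through an approximate identity gives $\R f=0$.

For general $f$ we apply this to the radial functions $f_g$. We obtain $\R^t\R f(go)=\R f_g(Y)=0$, and then $\int_\Xi|\R f|^2=0$ by \eqref{dual}.

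(iii)$\Rightarrow$(ii). By the coarea formula, $\int f(gx)e^{z\beta_{kv}(x)}dx=0$ for all $g,k,z$ and all unit $v\in C_Y$. Integrate over $k$ and use the symmetry of $W(C_Y-\rho)$.

(ii)$\Rightarrow$(iii). Let $v\in C_Y$ be a unit vector, $t>0$ and $a_\tau=e^{\tau v}$. By (ii), symmetry and analytic continuation, all translates of $f$ have integral zero against $\varphi_{-tv-\rho}$. Thus
$$
\int_X\int_Kf(gx)\,e^{-t(\beta_{kv}(a_{-\tau}x)+\tau)}\,dk\,dx=0 .
$$
The exponential is at most $e^{t|x|}$. By the Bruhat decomposition, for almost all $k$ there is $\bar n\in\bar N_v$ (in the notation of Lemma \ref{ode}) with $\beta_{kv}(x)=\beta_v(\bar nx)-\beta_v(\bar no)$. As $\tau\to\infty$,
$$
\beta_{kv}(a_{-\tau}x)+\tau=\beta_v(a_\tau\bar na_{-\tau}x)-\beta_v(\bar no)\longrightarrow\beta_v(x)-\beta_v(\bar no).
$$
Dominated convergence gives $\int f(gx)e^{-t\beta_v(x)}dx=0$ for all $g$ and all $t>0$. Uniqueness for the Laplace transform gives (iii).
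\end{proof}

\section{Inversion, Plancherel formula and supports}

We can now combine the two constructions. Fix $b$ and $q=bm$ as in Proposition \ref{period}. Both are real on $i\fa$.

\begin{theo}\label{main}
Let $X$ be a symmetric space of non-compact type and $Y\ne X$ a complete connected totally geodesic submanifold. The following are equivalent.
\begin{itemize}
\item[(a)] Condition (N) holds.
\item[(b)] The regularized period $m$ is not identically zero.
\item[(c)] $\R$ is injective on $C_c^\infty(X)$.
\item[(d)] $\R$ is injective on the space of all $f\in L^1(X)+L^2(X)$ with $\R|f|$ locally integrable, and in particular on $L^1(X)$.
\item[(e)] The representation $L^2(X)$ of $G$ is equivalent to a subrepresentation of $L^2(\Xi)$.
\end{itemize}
Suppose that these conditions hold.
\begin{itemize}
\item[(i)] If $f\in L^2(X)$ and $\R|f|$ is locally integrable, then
\begin{equation}\label{inversion}
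f=\lim_{\eps\to0+}\Big(\frac{q}{q^2+\eps}\Big)(D)\;b(D)\,\R^t\R f
\end{equation}
in $L^2(X)$, where $b(D)$ acts on distributions. For $f\in C_c^\infty(X)$ the limit is also uniform.
\item[(ii)] There is a $G$-equivariant isometry $V:L^2(X)\to L^2(\Xi)$ such that $V^*\R f=m^{1/2}(D)f$ for $f\in C_c^\infty(X)$. With $\Lambda=Vm^{-1/2}(D)V^*$ we have the Plancherel formula
$$
\int_X|f|^2\,dx=\int_\Xi|\Lambda\R f|^2\,d\eta .
$$
\end{itemize}
\end{theo}

\begin{proof}
Assume (a). By Lemma \ref{cone}, $b$ does not vanish identically on $C_Y-\rho$. So $\R\,b(D)\ne0$ by Proposition \ref{ann}, and (b) follows from \eqref{norm}.

Assume (b). Being analytic, $q$ is non-zero almost everywhere on $i\fa$. Let $f$ be as in (i) and $\psi\in C_c^\infty(X)$. By \eqref{dual} and \eqref{symbol},
\begin{equation}\label{weak}
\la\R^t\R f,b(D)\psi\ra=\la\R f,\R\,b(D)\psi\ra=\la f,q(D)\psi\ra .
\end{equation}
Fubini's theorem applies because $\R|b(D)\psi|$ is bounded with compact support. Thus $b(D)\R^t\R f=q(D)f$. The expression under the limit in \eqref{inversion} has Fourier transform $q^2(q^2+\eps)^{-1}\hat f$, and (i) follows by dominated convergence.

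Let $f$ be as in (d), with $\R f=0$, and let $\chi\in C_c^\infty(G)$. The left convolution $\chi*f$ satisfies the hypotheses of (i), and $\R(\chi*f)=\chi*\R f=0$. So $\chi*f=0$ for all $\chi$. This proves (d), and with it (c).

The function $m^{1/2}b$ has polynomial growth on $i\fa$, since its square is $qb$, and it is non-zero almost everywhere. Hence $(m^{1/2}b)(D)C_c^\infty(X)$ is dense in $L^2(X)$. By \eqref{norm} the map
$$
V:(m^{1/2}b)(D)\psi\longmapsto\R\,b(D)\psi
$$
extends to an equivariant isometry, which gives (e). For $f\in C_c^\infty(X)$, the second equality in \eqref{weak} says that $m^{1/2}b\,(V^*\R f)^\wedge=mb\hat f$. Therefore $V^*\R f=m^{1/2}(D)f$ and $\Lambda\R f=Vf$. This is (ii).

Finally suppose that (a) fails. By Lemma \ref{cone}, some $p\ne0$ satisfies the conditions of Proposition \ref{ann}. Then $\R\,p(D)=0$, so (c) and (d) fail. Choose a radial test function $\chi$ with $F=\check p(D)\chi\ne0$. A smooth $K$-invariant function on $\Xi$ has the form $\phi(gY)=u(g^{-1}o)$ with $u$ an $H$-invariant function, and
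$$
(F*\phi)(gY)=\int_XF(x)u(g^{-1}x)\,dx=\int_X\chi(x)\,(p(D)u)(g^{-1}x)\,dx=0 .
$$
So $F$ acts as zero on $L^2(\Xi)$. It does not act as zero on $L^2(X)$, and (e) fails.
\end{proof}

For the support theorem put
$$
\Omega_r=\{t\in\fa;\ \la v,t\ra\le r|v|\ \text{ for all }v\in WC_Y\},\qquad r>0 .
$$
Under (N) this set is compact, convex, symmetric and $W$-invariant. It contains the ball of radius $r$, and equals it if and only if $C_Y=\fa^+$. We shall use the horocycle transform
$$
\mathcal Hf(k,t)=e^{\la\rho,t\ra}\int_Nf(ke^tno)\,dn,\qquad
\hat f(\lam,k)=\int_\fa\mathcal Hf(k,t)e^{-\la\lam,t\ra}dt ,
$$
and Helgason's support theorem for it, in the following form \cite[Theorem 6.6]{Ku}. Let $\Omega\subset\fa$ be compact, convex and $W$-invariant. If $f\in C_c^\infty(X)$ and $\mathcal Hf$ is supported in $K\times\Omega$, then $f$ is supported in $K\exp(\Omega)o$.

\begin{theo}\label{support}
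Assume (N). For $f\in\mathcal S$ and $r>0$ the following are equivalent.
\begin{itemize}
\item[(i)] $\R f(\eta)=0$ for all $\eta\in\Xi$ with $d(o,\eta)>r$.
\item[(ii)] $f$ is supported in $K\exp(\Omega_r)o$.
\item[(iii)] $f$ vanishes on every $\eta\in\Xi$ with $d(o,\eta)>r$.
\end{itemize}
In particular, (i) forces every such $f$ to vanish outside the ball of radius $r$ if and only if $K\fs^\perp=\fp$.
\end{theo}

\begin{proof}
Clearly (iii) implies (i). To see that (ii) implies (iii), let $y$ be the point of $\eta$ nearest to $o$. Let $v$ be the unit tangent vector at $o$ of the geodesic running from $y$ through $o$. Then $v^+\in C_Y$, and by concavity $\beta_v\le\beta_v(y)=-d(o,\eta)$ on $\eta$. By Kostant's convexity theorem, $|\beta_v|\le r$ on $K\exp(\Omega_r)o$. So $\eta$ misses this set if $d(o,\eta)>r$.

It remains to deduce (ii) from (i).

\emph{Step 1: if $f$ is radial, then $\mathcal Hf$ is supported in $\Omega_r$.} The function $h(t)=e^{-\la\rho,t\ra}\mathcal Hf(-t)$ is integrable against all exponentials. Let $v\in C_Y$ be a unit vector, and put
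$$
\Phi(z)=e^{-rz}\hat f(zv-\rho)=\int_\fa h(t)e^{z(\la v,t\ra-r)}dt .
$$
Apply Lemma \ref{eigen} to a normal vector conjugate to $v$. By \eqref{slice} and part (ii) of that lemma, $\gamma\Phi$ is bounded for $\Re z\ge t_0$. So $\Phi$ is a quotient of bounded holomorphic functions in this half-plane. It is entire and bounded on the boundary line, and $\limsup t^{-1}\log|\Phi(t)|\le0$ by part (i) of the lemma. Its Nevanlinna factorization (see \cite[\S\S9--10]{dB}) therefore consists of a Blaschke product, a bounded outer function and a factor $e^{az}$ with $a\le0$. Hence $\Phi$ is bounded in the half-plane. By the Paley--Wiener theorem,
\begin{equation}\label{half}
\int_\fa h(t)\,\psi(\la v,t\ra)\,dt=0,\qquad\psi\in C_c^\infty(r|v|,\infty),
\end{equation}
first for unit vectors, and then by scaling for all non-zero $v\in C_Y$.

Now let $v$ be interior to $C_Y$. We use a moment argument as in \cite{St}. Differentiating \eqref{half} in $v$ gives $\int h(t)t^\alpha\psi^{(|\alpha|)}(\la v,t\ra)dt=0$ for each multi-index $\alpha$. So the image of $t^\alpha h(t)dt$ under $t\mapsto\la v,t\ra$ has a polynomial density on $(r|v|,\infty)$. Being integrable, this density is zero. Thus all moments of $h(t)\psi(\la v,t\ra)$ vanish. The Fourier transform of this function is entire, so $h=0$ for $\la v,t\ra>r|v|$. Step 1 follows from Lemma \ref{cone}, the $W$-invariance of $\mathcal Hf$, and $\Omega_r=-\Omega_r$.

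\emph{Step 2: the general case.} We can approximate $f$ by functions $\chi*f$, where $\chi\in C_c^\infty(G)$ is left $K$-finite and supported in $\{g;\ |go|\le\eps\}$. Such a function and all its derivatives by $\mathcal U$ lie in $\mathcal S$ and satisfy (i) with $r+\eps$. As $\eps$ is arbitrary, we may assume that $f$ is smooth and $K$-finite, and that every $Uf$ lies in $\mathcal S$ and satisfies (i).

Write $\hat f(\lam,k)=\sum_{i=1}^la_i(\lam)\phi_i(k)$, with linearly independent $\phi_i\in C^\infty(K/M)$. By \eqref{proj},
$$
P_\lam(Uf)(o)=\sum_iQ_{U,i}(\lam)a_i(\lam),\qquad Q_{U,i}(\lam)=\int_K\phi_i(k)\,(Ue_{\lam,k})(o)\,dk ,
$$
and the $Q_{U,i}$ are polynomials. By Step 1 for the $K$-average of $Uf$, the left side is the Laplace transform of a function supported in $\Omega_r$.

For $\lam=\rho$ the Poisson transform $\phi\mapsto\int_K\phi(k)e_{\lam,k}dk$ is injective on $C^\infty(K/M)$ \cite[Ch.~II]{H2}, and its values are analytic functions. Hence there are $U_1,\dots,U_l\in\mathcal U$ for which $\Delta=\det(Q_{U_j,i})$ is not the zero polynomial. By Cramer's rule, each $\Delta a_i$ is the Laplace transform of a distribution supported in $\Omega_r$. Division by a polynomial preserves this property if the quotient is entire \cite[Theorem 7.3.2]{Ho}. So the smooth function $\mathcal Hf$ is supported in $K\times\Omega_r$. By Helgason's Paley--Wiener theorem \cite[Ch.~III, Theorem 5.1]{H2}, $f$ has compact support. The support theorem quoted above now gives (ii).
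\end{proof}

We turn to the compact type. Realize $G$ in its simply connected complexification $G_{\mathbb C}$. Let $X_c=G_c/K$ be the simply connected compact dual, so that $X$ and $X_c$ are real forms of $X_{\mathbb C}=G_{\mathbb C}/K_{\mathbb C}$. Let $Y_c\subset X_c$ be a compact embedded connected totally geodesic submanifold with tangent space $i\fs$ at $o$. Its stabilizer is $H_c=\exp(i\fs)K_H$. Let $\R_c$ be the Radon transform over its translates.

\begin{theo}\label{compact}
If (N) holds, there is $\eps>0$ such that $\R_c$ is injective on the continuous functions supported in a ball of radius $\eps$. If (N) fails, the kernel of $\R_c$ contains non-zero smooth functions of arbitrarily small support.
\end{theo}

\begin{proof}
Near $o$ we use the holomorphic coordinates $(s,w)\mapsto e^se^wo$ on $X_{\mathbb C}$. In these coordinates the $H$-invariant functions on $X$ and the $H_c$-invariant functions on $X_c$ have the same finite jets at $o$, namely the $K_H$-invariant polynomials in $w$. Suppose (N) fails, and take $p\ne0$ as in Proposition \ref{ann}. The holomorphic extension of $p(D)$ restricts to a non-zero invariant operator on $X_c$, and $p(D)u(o)=0$ for all smooth $H_c$-invariant $u$. Taking $u(x)=\int_{H_c}f(ghx)dh$ gives $\R_c\,p(D)=0$.

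Assume (N). The functions $A(k^{-1}x)$ extend holomorphically to one neighborhood of $o$ in $X_{\mathbb C}$, with a bound independent of $k$. So all $\varphi_\lam$ extend to it, and by \eqref{u} so do all $u_z$. For small $\eps$, independent of $v$ and $z$, the formula $u_z^c(he^{iw}o)=u_z(e^{iw}o)$ defines an $H_c$-invariant function on the tube of radius $2\eps$ about $Y_c$. It agrees with $u_z$ on the ball of radius $2\eps$ about $o$.

Let $f$ be supported in the ball of radius $\eps$ about $o$, with $\R_cf=0$. For $g_0\in G_c$ near $e$, the computation leading to \eqref{slice} gives
$$
0=\int_{G_c}f(g_0go)\,u_z^c(g^{-1}o)\,dg=\gamma(z)\int_{X_c}f(g_0x)\,\varphi_{\rho-zv^+}(x)\,dx .
$$
The function $\lam\mapsto\int f(g_0x)\varphi_\lam(x)dx$ is entire, and it vanishes identically by Lemma \ref{cone}. The zonal spherical functions of $X_c$ are among the $\varphi_\lam$. Hence the projections of $f$ to the irreducible subspaces of $L^2(X_c)$ vanish near $o$. They are analytic, so $f=0$.
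\end{proof}

\begin{exam}
Let $X$ be the unit ball of $n_1\times n_2$ matrices over $\mathbb R$, $\mathbb C$ or $\mathbb H$, and let $Y$ be the ball in an $l_1\times l_2$ block, $l_1,l_2\ge1$. Then $\R$ is injective if and only if
$$
l_1+l_2\le\max(n_1,n_2),
$$
and in that case $K\fs^\perp=\fp$. To see this, let $n_1\ge n_2$. A normal vector has a zero $l_1\times l_2$ block, so its rank is at most $n_1+n_2-l_1-l_2$. If the inequality fails, this is less than $n_2$, and $C_Y$ has no interior. If it holds, the first $l_2$ columns of any matrix can be rotated into the last $n_1-l_1$ coordinates. For $(n_1,n_2)=(n-k,k)$ and $(l_1,l_2)=(k'-k,k)$ the condition reads $k+k'\le n$. Theorem \ref{main} thus answers the two questions at the end of \cite{Z1} in the whole injective range.
\end{exam}

\begin{exam}
Let $Y$ be a flat of any dimension, so that $\fs\subset\fa$. By Kostant's linear convexity theorem, the projection of each $K$-orbit in $\fp$ to $\fa$ contains $0$. Hence $K\fs^\perp=\fp$. Also $\int_Y\varphi_0<\infty$. So on every $X$ the transform over maximal flats, or over the translates of any single flat, is inverted by \eqref{inversion} with $b=1$ and $q(\lam)=\int_Y\varphi_\lam$. The support theorem holds for balls.
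\end{exam}

\begin{exam}
Let $Y$ be the diagonal in a product of $n$ copies of the hyperbolic plane. The normal vectors satisfy $v_1+\dots+v_n=0$. For $n=2$ the cone $C_Y$ is a ray, and $\R$ annihilates the range of the difference of the two Laplacians. For $n=3$ it is the cone of side lengths of triangles. Then $\R$ is injective, but $\Omega_r$ is strictly larger than a ball.
\end{exam}

Some questions are left open. We have shown that $m>0$ almost everywhere on $i\fa$ under (N), but we have not located its zeros, which matter for injectivity on $L^p$ with $p>2$. On the compact dual, the kernel for functions of unrestricted support is not determined by (N) alone, as the odd functions on the sphere show.

\end{document}
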